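\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\frg{{\mathfrak g}}
\newcommand\frh{{\mathfrak h}}
\newcommand\frc{{\mathfrak c}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[]{The ascending type of nilpotent Lie algebras\\
with strongly non-nilpotent complex structure:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latorre, Ugarte and Villacampa proved that only eight sequences can occur as the
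dimensions of the ascending central series of an $8$-dimensional nilpotent Lie
algebra with a strongly non-nilpotent complex structure $J$. We give a short and
self-contained proof of this theorem, and of their bound for the center in every
dimension $2n\geq 8$. It rests on a single complex linear derivation $\ad(Jz)$,
with $z$ central. In dimension eight the image of this derivation generates a
subspace of complex dimension one or two, and these are the only cases to consider.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}

\noindent
A real Lie algebra $\frg$ carries a complex structure when there is a linear map
$J\colon\frg\to\frg$ with $J^2=-\mathrm{Id}$ such that
\begin{equation}\label{Nijenhuis}
[Jx,Jy]=[x,y]+J[Jx,y]+J[x,Jy],\qquad x,y\in\frg.
\end{equation}
For nilpotent $\frg$, this condition restricts the central series. Salamon~\cite{S}
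determined the $6$-dimensional nilpotent Lie algebras on which it can be met, and
obstructions in higher dimensions were found in \cite{GVR,GR,Mi}. If the center
contains a non-zero $J$-invariant subspace, one can divide by it and lower the
dimension. The structures for which this is impossible are called
\emph{strongly non-nilpotent}; see \cite{U,UV} for dimension six.

Latorre, Ugarte and Villacampa established two theorems on these structures
in~\cite{LUV1}. In dimension $2n\geq8$ the center has dimension at most $n-3$
\cite[Theorem~3.11]{LUV1}, and in dimension~$8$ the dimensions of the terms of the
ascending central series form one of eight sequences \cite[Theorem~4.1]{LUV1}.
Their proofs build an adapted basis step by step, and examine the Jacobi identity
for the structure constants along a long tree of cases. The second proof also
appeals to the result of \cite{GVR} on quasi-filiform algebras. The later
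classifications in \cite{LUV2,LU} take \cite{LUV1} as their starting point, and we
know of no other proof of either theorem.

Our purpose is to prove both theorems directly, using only linear algebra and the
definition of nilpotency. We choose a central element $z\neq0$ such that $Jz$ lies
as low as possible in the ascending central series. The derivation $D=\ad(Jz)$ is
complex linear, and we let $U$ be the ideal generated by its image for the complex
bilinear bracket $[x,y]-[Jx,Jy]$. The choice of $z$ forces $U$ to be transverse to
the complex span of the center. This leaves so little room that both theorems
follow by looking at $\dim_\C U=1$ and $\dim_\C U=2$.

Several ingredients are known. The second bracket is the usual one on the
$(1,0)$-vectors, written on $\frg$ as in~\cite{LS}. Lemma~\ref{salamon} is due to
Salamon. The complex linearity of $\ad(Jz)$ and the Jacobi identity for triples
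$(u,Y,JY)$ are both used in the computations of~\cite{LUV1}, where the estimate
for $\dim\frg_2$ in Lemma~\ref{basic} also appears. What we add is the subspace $U$
and the argument built on it. All the ingredients are proved below.

\smallskip
The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation and
contains two lemmas valid for any complex structure. In Section~\ref{sec:SnN} we
introduce $D$ and $U$, and bound the center (Theorem~\ref{center}).
Section~\ref{sec:dim8} proves the structural result in dimension eight
(Theorem~\ref{main}). Its last part, which is not needed for the proof, reads off
the complex structure equations.

\section{Complex structures on a nilpotent Lie algebra $\frg$}\label{sec:prelim}

\noindent
Throughout, $\frg$ is a real nilpotent Lie algebra (NLA) of dimension $2n>0$ with a
complex structure~$J$. Its ascending central series is defined by $\frg_0=0$ and
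$\frg_k=\{x\mid [x,\frg]\subseteq\frg_{k-1}\}$. We write $Z=\frg_1$ for the center
and $m_k=\dim\frg_k$.

\begin{definition}[see \cite{LUV1}]
The \emph{ascending type} of $\frg$ is $(m_1,\ldots,m_s)$, where $s$ is the first
index with $\frg_s=\frg$. The structure $J$ is \emph{strongly non-nilpotent} (SnN)
if $Z\cap JZ=0$.
\end{definition}

We need two standard consequences of nilpotency.
\begin{itemize}
\item[(N1)] If $I\subsetneq K$ are ideals, then $[x,\frg]\subseteq I$ for some
$x\in K\setminus I$. In particular, every non-zero ideal meets $Z$ non-trivially.
\item[(N2)] No $\frg_k$ has codimension one. Hence $m_k\geq 2n-2$ implies
$\frg_{k+1}=\frg$.
\end{itemize}
For (N1), take $x\in (K\cap\frg_k)\setminus I$ with $k$ minimal. For (N2), if
$\frg=\frg_k+\R x$, then $[x,\frg]=[x,\frg_k]\subseteq\frg_{k-1}$, so $x\in\frg_k$.

We view $\frg$ as a complex vector space by means of $J$. Thus a \emph{complex
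subspace} is a $J$-invariant one, and $\C x=\R x+\R Jx$. The words ``ideal'' and
``central'' always refer to the given bracket, and $\dim$ is the real dimension.
Set
$$\{x,y\}=[x,y]-[Jx,Jy].$$
Condition \eqref{Nijenhuis} says exactly that this skew-symmetric bracket is
complex bilinear:
\begin{equation}\label{bilinear}
J\{x,y\}=[Jx,y]+[x,Jy]=\{Jx,y\}=\{x,Jy\}.
\end{equation}
For a complex subspace $S$, let $S'$ be the span of $\{S,\frg\}$. It is a complex
subspace of $[S,\frg]$. So $S\subseteq\frg_k$ implies $S'\subseteq\frg_{k-1}$, and
therefore
\begin{equation}\label{nak}
S\subseteq S'\ \Longrightarrow\ S=0.
\end{equation}

\begin{lemma}[{\cite[Corollary 1.4]{S}}]\label{salamon}
One has $[\frg,\frg]+J[\frg,\frg]\neq\frg$.
\end{lemma}

\begin{proof}
Suppose that equality holds. If an ideal $I$ satisfies $I+JI=\frg$, then
\eqref{Nijenhuis} gives $[\frg,\frg]\subseteq[I,\frg]+J[I,\frg]$, so
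$[I,\frg]+J[I,\frg]=\frg$ as well. By induction, every term of the descending
central series spans $\frg$ over~$\C$. This is absurd, as the last term is zero.
\end{proof}

\begin{lemma}\label{line}
Let $I$ be an ideal and $L$ a complex line such that $I+L$ is an ideal and
$L\cap(I+JI)=0$. Then $[L,\frg]\subseteq I$.
\end{lemma}

\begin{proof}
Applying (N1) twice, we find $0\neq x\in L$ with $[x,\frg]\subseteq I$ and
$[Jx,\frg]\subseteq I+\R x$. Hence $L'\subseteq I+\R x$. The image of $L'$ in
$\frg/(I+JI)$ is a complex subspace of a real line, so it vanishes. Thus
$L'\subseteq(I+\R x)\cap(I+JI)=I$, and $[Jx,y]=\{Jx,y\}-[x,Jy]\in I$ for all
$y\in\frg$.
\end{proof}

\section{Strongly non-nilpotent complex structures}\label{sec:SnN}

\noindent
From now on $J$ is SnN. We put $\frc=Z\oplus JZ$, so that $\dim_\C\frc=m_1$.

\subsection{Restrictions on the ascending central series}

\begin{lemma}\label{abelian}
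Let $V$ be a complex line with $V'=0$. Then each $V\cap\frg_k$ is either $0$ or
$V$, and $V\cap(Z+[V,\frg])=0$.
\end{lemma}

\begin{proof}
By \eqref{bilinear}, $[av+bJv,y]=[v,ay-bJy]$ for $v\in V$, $y\in\frg$ and
$a,b\in\R$. So $[v,\frg]$ is the same space for all non-zero $v\in V$, which gives
the first assertion. Let $k$ be minimal with $V\subseteq\frg_k$. Then $k\geq2$
because $J$ is SnN, so $Z+[V,\frg]\subseteq\frg_{k-1}$, while $V\cap\frg_{k-1}=0$.
\end{proof}

We now introduce the objects used in the rest of the paper. Let $\ell$ be the least
integer with $\frg_\ell\cap JZ\neq0$, and note that $\ell\geq2$. Fix
$$0\neq w=Jz\in\frg_\ell,\quad z\in Z,\qquad\text{and set}\qquad D=\ad w\neq0 .$$
Since $Jw$ is central, $D=\{w,\cdot\,\}$. Hence the derivation $D$ is complex
linear. It kills $Z$, and therefore it kills~$\frc$. Define the complex subspaces
$$E=D\frg,\qquad U=E+E'+E''+\cdots .$$
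Any ideal that contains $E$ contains $U$. Thus
\begin{equation}\label{U}
0\neq U\subseteq[\frg,\frg]\cap\frg_{\ell-1},\qquad U=E+U',\qquad DU\subseteq U'.
\end{equation}

\begin{lemma}\label{basic}
The following hold:
\begin{itemize}
\item[(i)] $U\cap\frc=0$;
\item[(ii)] $\dim_\C U+m_1\leq n-1$;
\item[(iii)] $\frg_2\subsetneq\ker D$, and so $m_2\leq 2n-3$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $z_1+Jz_2\in U$ with $z_1,z_2\in Z$, then $Jz_2\in\frg_{\ell-1}$, so $z_2=0$
by the choice of~$\ell$. Thus $U\cap\frc$ is a complex subspace of $Z$, and it
vanishes.

(ii) Otherwise $\frg=\frc\oplus U$ and $E=DU\subseteq U'$. Then $U=U'$, against
\eqref{nak}.

(iii) We have $D\frg_2\subseteq Z\cap U=0$. Moreover, $w\in\ker D$ does not lie in
$\frg_2$, since $[w,\frg]=E\not\subseteq Z$. Finally, $\ker D$ is a proper complex
subspace.
\end{proof}

\begin{lemma}\label{symm}
Suppose that $[\frg,\frg]\subseteq\ker D$. Then $[E,\ker D]=0$, and for any
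$Y\in\frg$ the vector $X=DY$ satisfies
$$[X,JY]=[JX,Y]=\tfrac12\,J\{X,Y\}.$$
\end{lemma}

\begin{proof}
We have $[Dx,y]+[x,Dy]=D[x,y]=0$ for all $x,y$. Taking $y\in\ker D$ gives the first
claim. Taking $(x,y)=(Y,JY)$ and using \eqref{bilinear} gives the second.
\end{proof}

\subsection{Dimension of the center}

We first describe the situation in which $U$ is as small as possible. The Jacobi
identity will be used in the form
\begin{equation}\label{Jacobi}
\big[u,[Y,JY]\big]=\big[[u,Y],JY\big]-\big[[u,JY],Y\big].
\end{equation}

\begin{proposition}\label{rankone}
Suppose that $\dim_\C U=1$. Let $\frh=\ker D$, choose $Y\notin\frh$, and put
$X=DY$, so that $\frg=\frh\oplus\C Y$ and $U=E=\C X$. Then:
\begin{itemize}
\item[(i)] $\frh$ contains $[\frg,\frg]$, so it is an ideal;
\item[(ii)] $[X,JY]=[JX,Y]=0$, and $r:=[X,Y]=[JX,JY]$ is non-zero and central;
\item[(iii)] $U\subseteq\frg_2$, and $K=Z\oplus U\oplus\R w$ is an ideal with
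$K\subseteq\frh$ and $[K,\frh]=0$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{nak}, $U'=0$. Hence $D[x,y]=[Dx,y]+[x,Dy]$ lies in $U\cap[U,\frg]$, which
is zero by Lemma~\ref{abelian}. This proves (i).

As $\{X,Y\}=0$, Lemma~\ref{symm} gives the equalities in (ii), together with
$[U,\frh]=0$. The centralizer of the ideal $\frh$ is an ideal, so $[r,\frh]=0$.
Formula \eqref{Jacobi} for $u=X$ and for $u=JX$ gives $[r,JY]=[r,Y]=0$. Thus
$r\in Z$. Since $[U,\frg]=\R r$ and $J$ is SnN, $r\neq0$.

Part (iii) follows from $[U,\frg]\subseteq Z$, $[w,\frg]=U$,
$[U,\frh]=[w,\frh]=0$ and $DU\subseteq U'=0$.
\end{proof}

\begin{theorem}\label{center}
Let $\frg$ be an NLA of dimension $2n\geq8$ with an SnN complex structure. Then
$1\leq\dim\frg_1\leq n-3$.
\end{theorem}

\begin{proof}
Assume that $m_1\geq n-2$. By Lemma~\ref{basic}~(ii), $m_1=n-2$ and $\dim_\C U=1$.
In the notation of Proposition~\ref{rankone} we then have $\frh=\frc\oplus U=K+JZ$,
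and $K\neq\frh$ because $m_1\geq2$. By (N1) there is $u\in JZ\setminus\R w$ with
$[u,\frg]\subseteq K$.

Like $D$, the map $\ad u$ is complex linear and kills $\frc$. It also kills $U$,
since $[U,\frh]=0$. So $[u,\frh]=0$, and $[u,\frg]\subseteq K\cap JK=U\oplus\C z$.
Write, with real coefficients,
$$[u,Y]=aX+bJX+\alpha z+\beta w,\qquad [u,JY]=aJX-bX+\alpha w-\beta z .$$
Then \eqref{Jacobi} reads $0=2b\,r+\beta JX-\alpha X$, whence $b=\alpha=\beta=0$.
It follows that the non-zero element $u-aw$ of $JZ$ commutes with $\frh$, $Y$ and
$JY$. This contradicts $Z\cap JZ=0$.
\end{proof}

\section{The 8-dimensional case}\label{sec:dim8}

\noindent
We can now prove the main theorem of \cite{LUV1}.

\begin{theorem}\label{main}
The ascending type of an $8$-dimensional NLA with an SnN complex structure is one of
\begin{gather*}
(1,3,8),\quad(1,4,8),\quad(1,5,8),\quad(1,3,6,8),\quad(1,4,6,8),\quad(1,5,6,8),\\
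(1,3,5,8),\quad(1,3,5,6,8).
\end{gather*}
\end{theorem}

By Theorem~\ref{center} we have $Z=\R z$ and $\frc=\C z$. By
Lemma~\ref{basic}~(ii), $\dim_\C U$ is $1$ or~$2$. These two values will give,
respectively, the first and the second row of the list.

\subsection{Study for $\dim_\C U=1$}

\begin{proposition}\label{caseone}
If $\dim_\C U=1$ and $\frh=\ker D$, then $[\frh,\frg]\subseteq Z\oplus U$ and
$$Z\oplus U\subseteq\frg_2\subsetneq\frh\subseteq\frg_3 .$$
In particular, $3\leq m_2\leq5$ and $m_3\geq6$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{rankone} and its notation. Here $K=\C z\oplus U$ is a
complex ideal, so $\frh=K\oplus L$ for some complex line $L$. Lemma~\ref{line}
gives $[\frh,\frg]\subseteq K$. Since $[K,\frh]=0$, the ideal $[\frh,\frh]=[L,L]$
has dimension at most one, and it is central by (N1).

Let $u\in\frh$, and write $[u,Y]\equiv\alpha w$ and $[u,JY]\equiv\beta w$ modulo
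$Z\oplus U$, with $\alpha,\beta\in\R$. Modulo $Z$, formula \eqref{Jacobi} becomes
$0\equiv\alpha JX-\beta X$, so $\alpha=\beta=0$. Therefore
$[\frh,\frg]\subseteq Z\oplus U\subseteq\frg_2$, and $\frh\subseteq\frg_3$. The
strict inclusion is Lemma~\ref{basic}~(iii).
\end{proof}

\subsection{Study for $\dim_\C U=2$}

In this case we set
$$\frh=\C z\oplus U,\qquad V=U'.$$
By \eqref{U} and \eqref{nak}, $D\frh\subseteq V\subsetneq U=E+V$. So $D$ maps the
complex line $\frg/\frh$ onto $U/V\neq0$, and it induces an isomorphism
\begin{equation}\label{iso}
\frg/\frh\ \cong\ U/V .
\end{equation}
Hence $V$ is a complex line. As $V'\subseteq U'=V$, \eqref{nak} shows that $V'=0$.

\begin{proposition}\label{casetwo}
If $\dim_\C U=2$, then $[\frg,\frg]\subseteq\frh$ and
$$\frg_2=Z\oplus V,\qquad\frg_3=Z\oplus U .$$
In particular, $m_2=3$ and $m_3=5$.
\end{proposition}

\begin{proof}
We proceed in three steps.

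\smallskip\noindent
$\bullet$ \ \textsc{The space $N=Z\oplus U$ is an ideal.}
The ideal $[\frg,\frg]\cap\frg_{\ell-1}$ contains $U$ by \eqref{U}, and then it
contains the line $Z$ by (N1). So $[\frg,\frg]+J[\frg,\frg]$ contains the complex
hyperplane $\frh$, and equals it by Lemma~\ref{salamon}. Thus
$N\subseteq[\frg,\frg]\cap\frg_{\ell-1}\subseteq\frh=N\oplus\R w$. Since
$w\notin\frg_{\ell-1}$, the first inclusion is an equality.

\smallskip\noindent
$\bullet$ \ \textsc{One has $\frg_2\cap U=V$.}
Suppose that some $t\in\frg_2\cap U$ is not in $V$. Then $Dt=0$ by
Lemma~\ref{basic}~(iii), and $DV\subseteq V'=0$. Hence $\ker D=\frh$, the image $E$
is a complex line, and Lemma~\ref{symm} applies. The real hyperplane $V\oplus\R t$
of $U$ contains a non-zero vector $X=DY$ of $E$. By Lemmas~\ref{symm}
and~\ref{abelian},
$$J\{X,Y\}=2[X,JY]\ \in\ V\cap(Z+[V,\frg])=0 .$$
Also $\{X,\frh\}\subseteq[E,\frh]=0$. As $\frg=\frh\oplus\C Y$, we get $E'=0$. Then
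$U=E$ is a complex line, a contradiction. So $\frg_2\cap U\subseteq V$.

On the other hand, (N1) for $Z\subsetneq N$ shows that $\frg_2\cap U\neq0$. Thus
$\frg_2\cap V\neq0$, and $V\subseteq\frg_2$ by Lemma~\ref{abelian}.

\smallskip\noindent
$\bullet$ \ \textsc{The terms $\frg_2$ and $\frg_3$.}
Apply Lemma~\ref{line} to the ideal $Z\oplus V\subseteq\frg_2$ and a complex
complement $L$ of $V$ in $U$. It gives $N\subseteq\frg_3$. Conversely, if
$y\in\frg_3$ then $Dy\in\frg_2\cap U=V$, so $y\in\frh$ by \eqref{iso}. Moreover
$w\notin\frg_3$, because $[w,\frg]=E$ is not contained in $V=\frg_2\cap U$. Hence
$\frg_3=N$, and $\frg_2=\frg_2\cap N=Z\oplus V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We know that $m_1=1$. By (N2), no $m_k$ equals $7$, and a term of dimension $6$ is
followed by~$\frg$. So Proposition~\ref{caseone} leaves the types $(1,m_2,8)$ and
$(1,m_2,6,8)$ with $m_2\in\{3,4,5\}$, and Proposition~\ref{casetwo} leaves
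$(1,3,5,8)$ and $(1,3,5,6,8)$.
\end{proof}

\begin{remark}
All eight types occur, by \cite[Theorem~3.3]{LUV2}. Comparing with the types listed
there, one sees that $\dim_\C U=1$ and $\dim_\C U=2$ correspond to Families I
and~II of that paper.
\end{remark}

\subsection{Complex structure equations}

The same description yields, without further computation, equations of the kind
from which the classification in \cite{LUV2} starts. We abbreviate
$\omega^j\wedge\omega^k$ to $\omega^{jk}$ and $\omega^j\wedge\overline{\omega^k}$
to $\omega^{j\bar k}$.

\begin{corollary}
An $8$-dimensional NLA with an SnN complex structure has a basis of $(1,0)$-forms
such that, for some $a_j,b_j,c_j\in\C$ and $\sigma\in\R$,
$$\left\{\begin{aligned}
d\omega^1&=0,\\
d\omega^2&=a_1\omega^{1\bar1}+a_2(\omega^{14}-\omega^{1\bar4}),\\
d\omega^3&=b_1\omega^{1\bar1}+b_2\omega^{2\bar2}+b_3\omega^{12}
 +b_4\omega^{1\bar2}+b_5\omega^{2\bar1}
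 +b_6(\omega^{14}-\omega^{1\bar4})+b_7(\omega^{24}-\omega^{2\bar4}),\\
d\omega^4&=c_1\omega^{1\bar1}+i\sigma\,\omega^{2\bar2}
 +c_2\omega^{1\bar2}-\bar c_2\omega^{2\bar1}
 +c_3\omega^{1\bar3}-\bar c_3\omega^{3\bar1}.
\end{aligned}\right.$$
\end{corollary}

\begin{proof}
Put $V=U$ when $\dim_\C U=1$. In both cases $\frg=\C Y\oplus\frh$ for any
$Y\notin\frh$, and $\frh=L\oplus V\oplus\C z$, with
\begin{gather*}
[\frg,\frg]\subseteq\frh,\qquad [L,\frg]\subseteq Z\oplus V,\qquad
[V,\frg]\subseteq Z,\qquad [V,\frh]=0,\\
D\frg\subseteq L\oplus V,\qquad D\frh\subseteq V.
\end{gather*}
For $[V,\frh]=0$ in the second case, note that $DV=0$ and that $\frg_2$ commutes
with $[\frg,\frg]\supseteq N$.

Let $\omega^1,\dots,\omega^4$ be the complex coordinates for a basis
$(Y,u,v,z)$ with $u\in L$ and $v\in V$. Let $\theta=\operatorname{Im}\omega^4$, and
let $p$ be the projection onto $\C Y\oplus L\oplus V$ along $\C z$. Then
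$[x,y]=[px,py]+\theta(x)Dy-\theta(y)Dx$, that is,
$$d\omega^k=\beta^k-\theta\wedge(\omega^k\circ D),\qquad
\beta^k(x,y)=-\omega^k([px,py]).$$
Here $\omega^1\circ D=\omega^4\circ D=0$, $\omega^2\circ D\in\C\omega^1$ and
$\omega^3\circ D\in\C\omega^1+\C\omega^2$, which accounts for the terms in
$a_2,b_6,b_7$. By integrability, no $\beta^k$ has a $(0,2)$-part. The inclusions
above show that $\beta^1=0$, that $\beta^2$ and $\operatorname{Im}\beta^4$ are
multiples of $\omega^{1\bar1}$, and that $\beta^3$ involves only
$\omega^1,\omega^2$ and their conjugates. Finally, $\operatorname{Re}\beta^4$ is
then a real $(1,1)$-form, and it vanishes on $V\times\frh$.
\end{proof}

\end{document}
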